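# A short proof of the Li–Woodruff theorem on embeddings of Schatten norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Woodruff determined, up to logarithmic factors, the distortion needed to embed the Schatten $p$-norm into the Schatten $q$-norm by a map $A\mapsto RAS$ in which $R$ has $t$ rows. We give a short, self-contained proof that treats all $p,q$ together. Trace duality reduces the upper bound to a single estimate. An identity in distribution reduces the lower bound for two-sided maps to the one-sided case. The proof also removes the logarithmic losses, and its constants are absolute.

## 1. The theorem and its history

Write $\|A\|_p$ for the $\ell_p$-norm of the singular values of a real matrix $A$. Thus $\|A\|_2$ is the Frobenius norm and $\|A\|_\infty$ is the operator norm. The symbols $\lesssim,\gtrsim,\simeq$ hide absolute constants.

A *sketch of size $t$* is a map $A\mapsto RAS$, where $R$ has $t$ rows and $S$ has any number of columns. It is *one-sided* if $S=I$. Given $D\ge1$, it *passes* on $A$ if
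$$\|A\|_p\le\|RAS\|_q\le D\|A\|_p,$$
and otherwise it *fails*.

Fix $1\le p,q\le\infty$, integers $1\le t\le n$, and a real number $k\in[1,t]$. Put
$$a=\frac12-\frac1p,\qquad b=\frac12-\frac1q,\qquad
\Delta_k=\frac{\max\{n^a,\ t^a,\ \min(k^b,t^b)\}}{\min\{n^a,\ t^a,\ \max(k^b,t^b)\}}.$$
The two important values are as follows.

| Regime | $\Delta_t$ | $\Delta_1$ |
|---|---|---|
| I. $q$ between $p$ and $2$ | $n^{\lvert a\rvert}/t^{\lvert b\rvert}$ | $n^{\lvert a\rvert}/t^{\lvert b\rvert}$ |
| II. $p$ between $q$ and $2$ | $\max\{(n/t)^{\lvert a\rvert},\,t^{\lvert a-b\rvert}\}$ | $(n/t)^{\lvert a\rvert}$ |
| III. $2$ between $p$ and $q$ | $n^{\lvert a\rvert}t^{\lvert b\rvert}$ | $n^{\lvert a\rvert}$ |

**Theorem 1.** *There are absolute constants $c,C>0$ with the following properties.*

1. *Let $R$ (with $t$ rows) and $S$ (with $t$ columns) be independent, suitably scaled Gaussian matrices. Let $A$ be any fixed matrix of rank at most $n$. With probability at least $1-e^{-2t}$, both $A\mapsto RA$ and $A\mapsto RAS$ pass on $A$ with $D=C\Delta_t$.*
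2. *If $D\le c\Delta_k$, there is a random $n\times n$ matrix on which every sketch of size $t$ fails with probability at least $e^{-k}/12$.*
3. *If $D\le c\Delta_k$, there is a set of $O(e^kn^2\log 2n)$ matrices of size $n\times n$ such that every sketch of size $t$ fails on one of them.*

In part 1 the sketch is oblivious to $A$. In part 3 it may depend on the whole set. Padding with zeros and transposing extend the lower bounds to rectangular inputs, and to sketches in which $S$ is the small factor.

### Previous results

The best previous bounds, and the only previous proof I know, are those of Li and Woodruff [LW]. Yang's recent work [Y] concerns a different problem, $(1\pm\varepsilon)$-estimation by general linear sketches, and cites [LW] for large approximation factors. Theorem 1 gives the results of [LW] as follows.

- **Upper bounds.** In regimes I and II, [LW] obtains distortion $O(\Delta_t\log(n/t))$ with failure probability $e^{-\Omega(t)}$. Part 1 removes the logarithm. In regime III, [LW] obtains $O(n^{|a|})$ with one row and constant probability. This is part 1 with $t=1$.
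- **Polynomial-size sets.** [LW] obtains $D=\Omega(\Delta_1)$, losing a power of $\log t$ for two-sided sketches when $q\le p\le2$. Part 3 with $k=1$ has no loss.
- **Exponential-size sets.** [LW] obtains $D=\Omega(t^{|a-b|})$, with $t/\ln t$ in place of $t$ when $q<p$. Part 3 with $k=t=n$, placed in the top-left $t\times t$ corner, gives $D\gtrsim t^{|a-b|}$ on $e^{O(t)}$ matrices.
- **Oblivious sketches.** Suppose a random sketch fails on each input with probability at most $e^{-\gamma t}$, where $6/t\le\gamma\le1$. Part 2 with $k=\gamma t/2$ and Fubini's theorem give $D\gtrsim\Delta_k\ge\sqrt{k/t}\,\Delta_t$. So the optimal distortion at failure probability $e^{-\Theta(t)}$ has order exactly $\Delta_t$.

Section 5 derives the streaming application. The appendix recovers the smaller test sets that [LW] states in special cases.

In two places the introduction of [LW] claims more than its numbered theorems, and the stronger claims are false. First, it lists $n^{|a|}$ in regime III at failure probability $e^{-\Omega(t)}$, where the correct order is $n^{|a|}t^{|b|}$. Second, it says that the term $t^{|a-b|}$ persists for polynomial-size sets. For $p=3$ and $q=6$, however, part 1 with $\lceil\sqrt n\rceil$ rows handles any such set with distortion $O(n^{1/12})$. This is less than $t^{1/6}$ when $t\simeq n$.

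### What is new

Besides the sharp bounds, two steps are new to this problem.

1. The lower estimate on $\|RA\|_q$ is deduced from the upper estimate for the conjugate exponents. This replaces the stopping argument over $\log(n/t)$ blocks of singular values in [LW], together with its case analysis.
2. Every two-sided sketch is turned into a random one-sided sketch with the same distortion and failure probability. This replaces all the separate two-sided arguments of [LW], including the dyadic decompositions of $R$ and $S$ and the noncommutative Khintchine inequality.

I keep from [LW] the Gaussian sketch, the two properties in Lemma 2, and the use of test matrices of ranks $1$, $t$ and $n$. As in [LW], the passage to finite sets follows Larsen and Nelson [LN]. Controlling a Gaussian map on a space and on its dual is a classical idea; compare Benyamini and Gordon [BG].

## 2. Standard tools

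We use Hölder's inequality for Schatten norms, including $\operatorname{tr}(XY^T)\le\|X\|_q\|Y\|_{q'}$, where $1/q+1/q'=1$. For any exponents $p,q$,
$$\|X\|_q\le\max(1,r^{1/q-1/p})\,\|X\|_p\qquad\text{if }\operatorname{rank}X\le r.\tag{1}$$
The unit sphere of $\mathbb R^t$ has an $\varepsilon$-net of size at most $(1+2/\varepsilon)^t$. Finally, if $g$ is a standard Gaussian vector and $X$ has singular values $\sigma_i$, then
$$\mathbb E\,e^{\lambda|Xg|^2/2}=\prod_i(1-\lambda\sigma_i^2)^{-1/2}\qquad\text{whenever }\lambda\|X\|_\infty^2<1.\tag{2}$$

In Sections 2–4, $G$ has $t$ rows and independent $N(0,1/t)$ entries. The next lemma is well known; we include its proof.

**Lemma 2.** *For a fixed matrix $X$, each of the following fails with probability at most $e^{-5t}$:*
$$\|GX\|_\infty\le 11\|X\|_\infty+3\|X\|_2/\sqrt t,\tag{U}$$
$$\|GX\|_2\ge e^{-6}\|X\|_2.\tag{L}$$

*Proof.* For (U), assume $\|X\|_\infty=1$. For a unit vector $y\in\mathbb R^t$, the variable $Z=t|X^TG^Ty|^2$ is distributed as $|X^Tg|^2$. Since $(1-x/2)^{-1/2}\le e^{x/2}$ on $[0,1]$, formula (2) gives $\mathbb Ee^{Z/4}\le e^{\|X\|_2^2/2}$. Hence
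$$\Pr\{Z>2\|X\|_2^2+4s\}\le e^{-s}.\tag{3}$$
Take $s=7t$ and a union bound over a $\frac12$-net of at most $5^t$ vectors $y$. Then (U) follows, because $\|GX\|_\infty\le2\max_y|X^TG^Ty|$ over the net.

For (L), assume $\|X\|_2=1$ and put $\lambda=e^{11}$. Markov's inequality and (2), applied to each row, give
$$\Pr\{\|GX\|_2^2\le1/\lambda\}\le e^{t/2}\prod_i(1+\lambda\sigma_i^2)^{-t/2}\le(e/\lambda)^{t/2}=e^{-5t}.\qquad\square$$

Changing the constants replaces $5$ by any fixed number. The same is therefore true of the $2$ in the probability $1-e^{-2t}$ of Theorem 1.

## 3. The upper bound

**Proposition 3.** *If $\operatorname{rank}A\le n$, then with probability at least $1-5e^{-5t}$,*
$$\min\{n^a,t^a,t^b\}\,\|A\|_p\ \lesssim\ t^b\|GA\|_q\ \lesssim\ \max\{n^a,t^a,t^b\}\,\|A\|_p.$$

*Proof.* Assume $\|A\|_p=1$.

*Right inequality.* Let $P$ be the orthogonal projection onto the top $t$ left singular vectors of $A$ (all of them, if there are fewer). By (U), $\|GP\|_\infty\lesssim1$. So (1) gives
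$$t^b\|GPA\|_q\lesssim t^b\|PA\|_q\le\max(t^b,t^a).$$
The remainder $E=A-PA$ satisfies
$$\|E\|_\infty\le t^{-1/p},\qquad \|E\|_2\le\max(n^a,t^a).$$
The second bound is (1) if $p\ge2$. If $p\le2$, it is Stechkin's estimate $\|E\|_2^2\le\|E\|_\infty^{2-p}\|E\|_p^p\le t^{2a}$. Since $GE$ has $t$ rows, (1) and (U) give
$$t^b\|GE\|_q\le\sqrt t\,\|GE\|_\infty\lesssim\sqrt t\,\|E\|_\infty+\|E\|_2\lesssim\max(n^a,t^a).$$
Add the bounds for $PA$ and $E$.

*Left inequality.* Write $A=U\Sigma V^T$ by the singular value decomposition. Choose a nonnegative diagonal $\Sigma'$ with $\|\Sigma'\|_{p'}=\operatorname{tr}(\Sigma\Sigma')=1$, and put
$$B=U\Sigma'V^T,\qquad X=U(\Sigma\Sigma')^{1/2}.$$
Then $AB^T=XX^T$ and $\|X\|_2=1$. By (L) and Hölder's inequality,
$$1\lesssim\|GX\|_2^2=\operatorname{tr}\big(GA(GB)^T\big)\le t^b\|GA\|_q\cdot t^{-b}\|GB\|_{q'}.$$
Passing from $(p,q)$ to $(p',q')$ changes the signs of $a$ and $b$. So the right inequality, applied to $B$, gives
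$$t^{-b}\|GB\|_{q'}\lesssim\max\{n^{-a},t^{-a},t^{-b}\}=1/\min\{n^a,t^a,t^b\}.$$
This proves the left inequality. We used (U) four times and (L) once. $\square$

The case $p=q$, $n=t$ says that, with the same probability,
$$\|GY\|_q\simeq\|Y\|_q\qquad\text{for a fixed }Y\text{ of rank at most }t.\tag{4}$$

**Proof of Theorem 1, part 1.** Proposition 3 gives the one-sided statement, with $R$ a multiple of $G$ that does not depend on $A$. Now condition on $R$ and apply (4) to $Y=(RA)^T$ with an independent Gaussian matrix $G'$. Take $S$ to be a suitable constant multiple of $G'^T$. The total failure probability is at most $10e^{-5t}\le e^{-2t}$. $\square$

This proof applies to any random matrix satisfying (U) and (L), with any constants. In particular it covers the non-Gaussian sketches allowed in [LW].

## 4. The lower bound

### 4.1 One-sided sketches

Let $G$ be $t\times n$ and let $g\in\mathbb R^n$ be standard Gaussian. Let $B$ be one of
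$$I_n,\qquad G^T,\qquad g,$$
each chosen with probability $1/3$ and padded with zero columns to size $n\times n$.

**Proposition 4.** *Fix $M\in\mathbb R^{t\times n}$ and put $\rho(B)=\|MB\|_q/\|B\|_p$. If $\Pr\{\rho(B)\notin[1,D]\}<e^{-k}/12$, then $D\gtrsim\Delta_k$.*

*Proof.* For each of the three test matrices, every event of probability at least $e^{-k}/4$ contains an outcome with $\rho\in[1,D]$. In particular $M\ne0$. Put $\mu=\|M\|_q/\sqrt n$.

*Rank $n$.* We have $\rho(I_n)=\mu n^a$.

*Rank $t$.* Lemma 2 with $X=I_n$ gives $\|G\|_\infty\lesssim\sqrt{n/t}$ and $\|G\|_2^2\gtrsim n$. The first bound gives $\|G\|_p\lesssim\sqrt n\,t^{-a}$ and $\|G\|_{p'}\lesssim\sqrt n\,t^{a}$. Since $\|G\|_2^2\le\|G\|_p\|G\|_{p'}$, it follows that $\|G\|_p\simeq\sqrt n\,t^{-a}$. Also $\|MG^T\|_q\simeq\|M\|_q$ by (4). Thus, with probability at least $1-7e^{-5t}\ge1-e^{-3t}$,
$$\rho(G^T)\simeq\mu t^a.\tag{5}$$

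*Rank one.* We claim that each of the following has probability at least $e^{-k}/2$:
$$|Mg|\gtrsim\min(k^b,t^b)\,\|M\|_q,\tag{6}$$
$$|Mg|\lesssim\max(k^b,t^b)\,\|M\|_q.\tag{7}$$

For (6), the one-row case of (L) gives $|Mg|\gtrsim\|M\|_2$ with probability at least $1-e^{-5}$. Projecting $g$ on a top singular vector gives
$$\Pr\{|Mg|\ge\sqrt k\,\|M\|_\infty\}\ge\Pr\{\xi_1^2\ge k\}\ge\tfrac12\Pr\{\xi_1^2+\xi_2^2\ge2k\}=\tfrac12e^{-k},$$
where $\xi_1,\xi_2$ are independent standard normals. Using whichever threshold is larger, we get
$$|Mg|\gtrsim\max(\|M\|_2,\sqrt k\,\|M\|_\infty)$$
with probability at least $e^{-k}/2$. If $q\le2$, this maximum is at least $t^b\|M\|_q$ by (1). If $q\ge2$, it is at least $\|M\|_2^{2/q}(\sqrt k\,\|M\|_\infty)^{1-2/q}\ge k^b\|M\|_q$.

For (7), put $r=\min(q,2)$. By homogeneity we may assume $\|M\|_r^r=k$. Since $\sqrt{1+x^2}\le(1+x^r)^{1/r}\le e^{x^r}$ for $x\ge0$, formula (2) gives
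$$e^{-k}\le\mathbb E\,e^{-|Mg|^2/2}\le\Pr\{|Mg|\le2\sqrt k\}+e^{-2k}.$$
So, with probability at least $e^{-k}/2$,
$$|Mg|\le2\sqrt k=2k^{1/2-1/r}\|M\|_r.$$
The right side is $2k^b\|M\|_q$ if $q\le2$, and $2\|M\|_2\le2t^b\|M\|_q$ if $q\ge2$. This proves the claim.

Lemma 2 for the $n\times1$ matrix $g/\sqrt n$ gives $|g|\simeq\sqrt n$, except with probability $2e^{-5n}\le e^{-k}/4$. Hence each of
$$\rho(g)\gtrsim\mu\min(k^b,t^b),\qquad\rho(g)\lesssim\mu\max(k^b,t^b)$$
has probability at least $e^{-k}/4$.

*Conclusion.* Choose an outcome with $\rho\in[1,D]$ in each of these events. This gives
$$D\gtrsim\mu\max\{n^a,t^a,\min(k^b,t^b)\},\qquad 1\lesssim\mu\min\{n^a,t^a,\max(k^b,t^b)\}.$$
Divide the first inequality by the second. $\square$

### 4.2 Two-sided sketches

The singular values of $RAS$ depend on $S$ only through $SS^T$. Replacing $S$ by $(SS^T)^{1/2}$, we may assume that $S$ is a symmetric $n\times n$ matrix.

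**Proof of Theorem 1, part 2.** Let $O$ be a uniformly random orthogonal $n\times n$ matrix, independent of $B$. The hard input is
$$A=OB^T,\qquad\text{for which }\|A\|_p=\|B\|_p.$$
Condition on $B$. Write $SB=U\Sigma V^T$ with $U,V$ orthogonal, and put $W=VU^T$. Then $B^TS=V\Sigma U^T=W(SB)W$. Since $W$ is orthogonal and $OW$ is distributed as $O$,
$$\|RAS\|_q=\|R(OW)SB\|_q\ \overset{d}{=}\ \|(ROS)B\|_q.$$
So the sketch $(R,S)$ fails on $A$ with the same probability as the one-sided sketch $M=ROS$ fails on $B$. Now condition on $O$ instead. If $D\le c\Delta_k$ with $c$ small, Proposition 4 shows that this probability is at least $e^{-k}/12$. $\square$

### 4.3 Finite sets

**Proof of Theorem 1, part 3.** Decrease $c$ so that $c\le1$ and part 2 applies with distortion $3D$. Then $D\le\Delta_k\le n$.

Call $(R',S')\in\mathbb R^{t\times n}\times\mathbb R^{n\times n}$ a *grid pair* if all its entries are multiples of $1/(4n^2)$ in $[-\sqrt n,\sqrt n]$. There are at most $(9n^3)^{2n^2}$ grid pairs. Draw $m=\lceil25e^kn^2\ln(9n^3)\rceil$ independent copies of the hard input. Since
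$$(9n^3)^{2n^2}(1-e^{-k}/12)^m<1,$$
we can fix the samples so that, for every grid pair, $(2R',S')$ fails on some sample at distortion $3D$. Our set consists of these samples and the $n^2$ matrices $e_ie_j^T$.

Suppose $(R,S)$, with $S$ of size $n\times n$, passes on the whole set. Then $1\le|Re_i|\,|S^Te_j|\le n$ for all $i,j$. After replacing $(R,S)$ by a suitable $(\lambda R,S/\lambda)$, all columns of $R$ and rows of $S$ have length at most $\sqrt n$. In particular $\|R\|_2,\|S\|_2\le n$.

Round all entries toward zero to obtain a grid pair $(R',S')$. Each matrix moves by at most $1/(4n)$ in Frobenius norm. For every $A$,
$$\|RAS-R'AS'\|_q\le\big(\|R-R'\|_2\|S\|_2+\|R'\|_2\|S-S'\|_2\big)\|A\|_\infty\le\tfrac12\|A\|_p.$$
So $(2R',S')$ passes on every sample with distortion $2D+1\le3D$, a contradiction. $\square$

This completes the proof of Theorem 1.

## 5. The streaming application

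**Corollary 5 ([LW]).** *Let $A$ be an integer matrix with dimensions $n\le N$, given by a stream of additive updates, with entries bounded by $\operatorname{poly}(N)$. For $1\le D\le\sqrt n$, a sketch stored in $O((n^2/D^4)\log 2N)$ bits estimates $\|A\|_1$ within a factor $O(D)$, with probability at least $2/3$.*

*Proof.* Put $t=100\lceil n/D^2\rceil$. Let $G$ now have $t$ rows and $2t$-wise independent uniform entries $\pm t^{-1/2}$. The standard polynomial construction stores $G$ in $O(t\log2N)$ bits. We check (U) and (L), with different constants.

For (U), take $X$ and $Z$ as in the proof of Lemma 2. Then $Z^t$ is a convex homogeneous polynomial of degree $2t$ in the entries of $G$. Its mean is therefore the same as for independent signs. Write each Gaussian as a sign times its absolute value. Jensen's inequality then bounds this mean by $(\pi/2)^t$ times its Gaussian value. By (3),
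$$(\mathbb EZ^t)^{1/t}\le\tfrac\pi2\,(2\|X\|_2^2+4t).$$
Markov's inequality gives $Z\lesssim\|X\|_2^2+t$ except with probability $e^{-7t}$. The same net argument gives (U).

For (L), four-wise independence shows that $\|GX\|_2^2$ has mean $\|X\|_2^2$ and variance at most $2\|X\|_2^4/t$. By Chebyshev's inequality, (L) fails with probability at most $8/t$.

Apply Section 3 with $p=q=1$, rank bound $\max(n,t)$, and two independent such matrices $G,G'$. The distortion is $O(D)$, and the failure probability is at most $16/t+8e^{-5t}<1/3$. We store the two seeds and the $t\times t$ integer matrix $tGAG'^T$, which is updated linearly. $\square$

For square matrices the factor can be made exactly $D$: use $D/C$ in place of $D$, or store all of $A$ if $D<C$.

## Appendix: smaller test sets in special cases

The main theorem of [LW] asks only for $\operatorname{poly}(n)$ test matrices. Some of its individual cases are stated with smaller sets, which we recover here.

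**One-sided sketches, regimes I and III: $n+1$ matrices.** Use $I_n$ and the $e_ie_i^T$, as in [LW]. In the notation of Proposition 4, $\rho(I_n)=\mu n^a$. The numbers $\rho(e_ie_i^T)$ have root mean square $\|M\|_2/\sqrt n$, which lies between $\mu\min(1,t^b)$ and $\mu\max(1,t^b)$ by (1). Hence $D\ge\Delta_1$.

**One-sided sketches, $D\gtrsim(n/t)^{|a|}$: $O(n\log2n)$ matrices.** Let $D\le c(n/t)^{|a|}\le\sqrt n$ with $c$ small. By (5), at distortion $3D$ a sketch that passes on $I_n$ passes on $G^T$ with probability at most $e^{-3t}$. Repeat Section 4.3 with $S=I$, using $I_n$, the $e_ie_i^T$, and $m$ samples of $G^T$. There are at most $(9n^3)^{tn}$ grid matrices $R'$, so $m=O(n\log2n)$ suffices.

**Two-sided sketches, $p\ge2$, regimes I and III: $O(n)$ matrices.** We may assume $n$ is large. Take $m=Cn$ standard Gaussian $n\times n$ matrices $F_j$, and put $\Phi(x,y)=m^{-1/2}(x^TF_jy)_{j\le m}$. Fix a small constant $\varepsilon$, and then take $C$ large. By Lemma 2 and a union bound, we can fix the $F_j$ so that all $\|F_j\|_\infty\le14\sqrt n$, and $e^{-6}\le|\Phi(x,y)|\le14$ for all $x,y$ in an $\varepsilon$-net of the sphere.

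By bilinearity, $|\Phi|\le28$ on all pairs of unit vectors, and hence $|\Phi|\ge e^{-6}-56\varepsilon\gtrsim1$ there. Summing over the rows of $R$ and the columns of $S$ gives
$$\frac1m\sum_j\|RF_jS\|_2^2\gtrsim\|R\|_2^2\|S\|_2^2.$$
Suppose the sketch passes on the $F_j$ and the $e_ie_i^T$. Then $\|R\|_2\|S\|_2\ge\sum_i|Re_i|\,|S^Te_i|\ge n$. So for some $j$,
$$n\lesssim\|RF_jS\|_2\lesssim\max(1,t^b)\,D\,n^{1/2+1/p}.$$
That is, $D\gtrsim n^a/\max(1,t^b)=\Delta_1$.

A rephrasing of the two-sided theorem for $p<2$ in [LW] prints the size $O(n\ln(Dn))$. The set constructed there contains all $n^2$ matrix units, and the theorem itself states $\operatorname{poly}(n)$, which is what we prove.
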